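\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[Signs in arithmetic progressions]{A short proof of Darreye's theorem on signs of half-integral weight coefficients in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a(n)$ be the normalized Fourier coefficients, assumed real, of a half-integral weight cusp form of level $4N$ with $N$ odd and squarefree. Darreye gave two lower bounds for the number of $n\le x$ in a class modulo a large prime such that $\pm a(n)>n^{-\alpha}$, one for arbitrary forms and one for Hecke eigenforms. We obtain both, in a stronger form, from one short argument: multiplication by squares of primes spreads the large coefficients over a positive proportion of the classes.
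\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ and $N$ be positive integers, with $N$ odd and squarefree. Throughout, $f$ is a fixed nonzero element of the space $S_{\ell+1/2}(4N)$ of cusp forms of weight $\ell+1/2$, level $4N$ and trivial character. We suppose that the numbers $a(n)$ defined by
$$f(z)=\sum_{n\ge1}a(n)n^{\kappa}e(nz),\qquad \kappa=\frac{\ell-1/2}{2},$$
are real. For a class $b$ modulo a prime $p$, the quantities to be bounded from below are
$$\T^\pm_{b,p}(x;\alpha)=\big|\{n\le x : n\equiv b\ [p],\ \pm a(n)>n^{-\alpha}\}\big|.$$

\subsection{The sign of Fourier coefficients}

For an eigenform and squarefree $t$, Waldspurger's theorem \cite{Wa} expresses $a(t)^2$ as a central $L$-value and leaves the sign of $a(t)$ undetermined. Lau, Royer and Wu \cite{LRW} bounded from below the number of coefficients of each sign, and progressions of fixed modulus were treated in \cite{JLLRW}. Lester and Radziwi\l\l\ \cite{LR} obtained $x^{1-\epsilon}$ sign changes up to $x$ for eigenforms, using a fourth moment bound drawn from Waldspurger's theorem and Heath-Brown's quadratic large sieve \cite{HB}. J\"a\"asaari, Lester and Saha \cite{JLS} removed the eigenform hypothesis in the plus space, and Das and Sarkar \cite{DS} recently reached general level.

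Moduli growing like a power of $x$ were considered by Darreye \cite{Da2}. His proof, which builds on \cite{Da1}, goes through the second and fourth moments of the sums of $a(n)$ over the classes modulo $p$. To estimate them he uses Vorono\u\i\ summation, the evaluation of Sali\'e sums, an analysis of additive relations between modular square roots, Iwaniec's bound with exponent $3/14$, and the theory of newforms of half-integral weight. A second argument, based on the fourth moment of the $a(n)$ themselves, gives his result for eigenforms.

\subsection{Principal results}

We prove the following statement, in which $f$ need not be an eigenform.

\begin{theo}\label{main}
Let $0<\alpha\le1/6$ and $\epsilon>0$. If $x$ is large enough and $p$ is a prime with $x^\epsilon\le p\le x^{4\alpha-\epsilon}$, then
$$\min\big(\T^+_{b,p}(x;\alpha),\T^-_{b,p}(x;\alpha)\big)\ge\frac{x^{1-\epsilon}}{p^{4/3}}$$
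for $\gg p$ classes $b\ [p]$.
\end{theo}

It contains both assertions of \cite[Theorem 1]{Da2}, which are as follows.

\begin{cor}[Darreye]\label{darreye}
Let $\epsilon,\delta>0$, let $x$ be large enough and let $p$ be prime.
\begin{enumerate}
\item If $\alpha\in(3/14,1/4]$ and $x^{1-2\alpha+\epsilon}\ll p\ll x^{4/7-\epsilon}$, then for each sign $\T^\pm_{b,p}(x;\alpha)\ge1$ for a positive proportion of the classes $b\ [p]$.
\item If $f$ is a complete Hecke eigenform, $\alpha\in(1/8,1/7]$ and $x^{1/2+\epsilon}\ll p\ll x^{4\alpha-\epsilon}$, then both numbers $\T^\pm_{b,p}(x;\alpha)$ are $\gg x^{1-2\delta}p^{-7/4}$ for $\gg p^{3/4}x^{-\delta/2}$ classes $b\ [p]$.
\end{enumerate}
\end{cor}

\begin{rmk}\label{theta}
For $\ell=1$ it is assumed in \cite{Da2} that $f$ is orthogonal to the single variable theta series. This is automatic. Such a series $\sum\psi(m)m\,e(tm^2z)$ has level $4tq^2$, where $q\ge3$ is the conductor of the odd character $\psi$, so none occurs when $N$ is squarefree.
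\end{rmk}

As in \cite{MR,LR,Da2}, we detect signs by comparing $\sum a(n)$ with $\sum|a(n)|$. For the first sum, Hecke's elementary bound and Parseval's identity are enough. The new step is a direct lower bound for the second.

\begin{theo}\label{mass}
Let $\epsilon,\delta>0$. If $x$ is large enough and $p$ is a prime with $x^\epsilon\le p\le x^{2/3-\epsilon}$, then
$$\sum_{\substack{n\le x\\ n\equiv b\,[p]}}|a(n)|\ge\frac{x^{1-\delta}}{p^{5/4}}$$
for $\gg p$ classes $b\ [p]$.
\end{theo}

Its proof starts from the fourth moment of the coefficients.

\begin{prop}\label{fourth}
For $x\ge1$ and $\epsilon>0$, we have $\sum_{n\le x}a(n)^4\ll x^{1+\epsilon}$.
\end{prop}

This bound is essentially known: see \cite{LR,Da2} for eigenforms and \cite{JLS,DS} for general forms and squarefree indices. We give a proof, by the method of those papers, that covers every form and every index.

Proposition \ref{fourth} provides $X^{1-o(1)}$ integers $n\le X$ with $|a(n)|\gg1$. For $X\ge p$ they meet $p^{1-o(1)}$ classes, just short of a positive proportion. By the Hecke relations, $|a(nr^2)|\gg1$ as well for a positive proportion of the primes $r$. Once $r$ runs a little beyond $p^{1/4}$, Burgess's bound shows that the products $nr^2$ cannot concentrate in $o(p)$ classes. This gives Theorem \ref{mass}.

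None of the five tools listed above for the moments in progressions is needed, and there is no separate eigenform case. In their place we quote three standard facts: Burgess's bound, the existence of Selberg's weights, and the prime number theorem for Rankin--Selberg $L$-functions.

Two ideas in this step are borrowed. Multiplication by the square of one fixed prime is used in \cite[Theorem 3]{LR} to reverse signs. The use of a sieve majorant with small character sums, to show that a product set has positive density, comes from work on products of primes in progressions: see Walker \cite{Wk}, who credits a suggestion of Harper, and \cite{Sz,MT}.

\subsection{Structure of the paper}

Section \ref{modular} states what we use about modular forms, proves Proposition \ref{fourth} and compares $a(nr^2)$ with $a(n)$. Theorem \ref{mass} is proved in Section \ref{progressions}. Theorem \ref{main} and Corollary \ref{darreye} are deduced in Section \ref{conclusion}.

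\subsection{Notations}

We write $e(z)=e^{2\pi iz}$, and $b\ [p]$ for a class modulo $p$. The letter $t$ is reserved for positive squarefree integers. The functions $\tau$ and $\omega$ count divisors and distinct prime factors. Implied constants, and the meaning of ``large enough'', may depend on the forms involved and on the fixed parameters $\alpha,\delta,\epsilon,k$, but never on $p$ or $t$.

\section{Modular forms of half-integral weight}\label{modular}

\subsection{General setting}

Put $S=S_{\ell+1/2}(4N)$ and let $a_g(n)$ denote the normalized coefficients of $g\in S$. The Rankin--Selberg method (see \cite[Section 13.4]{Iw}) and the Wiener--Ikehara theorem give the classical asymptotic
\begin{equation}\label{second}
\sum_{n\le x}a(n)^2\sim c_fx,\qquad c_f>0.
\end{equation}

Let $\psi_n(d)$ be the Jacobi symbol $\big(\frac{(-1)^\ell n}{d}\big)$ if $(d,2N)=1$, and $0$ otherwise. For every prime $q$, the normalized Hecke operator $T_q=q^{1/2-\ell}T(q^2)$ preserves $S$, and by \cite[Theorem 1.7]{Sh}
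\begin{equation}\label{hecke}
a_{T_qg}(n)=a_g(nq^2)+\frac{\psi_n(q)}{\sqrt q}a_g(n)+\psi_1(q)^2a_g(n/q^2).
\end{equation}
The last term is absent unless $q^2\mid n$.

Let $\F$ be the finite set of normalized newforms of weight $2\ell$, trivial character and level dividing $2N$. For $F\in\F$ write $F(z)=\sum\lambda_F(n)n^{\ell-1/2}e(nz)$. The $\lambda_F(n)$ are real and satisfy Deligne's bound $|\lambda_F(n)|\le\tau(n)$ \cite{De}. The prime number theorem for Rankin--Selberg $L$-functions (see \cite{LY}) says that for $F,G\in\F$ and $R\to\infty$,
\begin{equation}\label{pnt}
\sum_{\substack{r\le R\\ r\text{ prime}}}\lambda_F(r)\lambda_G(r)=\big(\mathbf 1_{F=G}+o(1)\big)\frac{R}{\log R}.
\end{equation}

\subsection{The theorems of Shimura and Waldspurger}

Let $\chi_t$ be the primitive real character attached to $\mathbb Q(\sqrt{(-1)^\ell t})$. These characters are distinct, and $\chi_t$ has conductor at most $4t$. Since the level of $F\in\F$ is squarefree, the twist $F\otimes\chi_t$, with normalized coefficients $\lambda_F(n)\chi_t(n)$, is a newform of level at most $32Nt^2$ \cite{AL}. Put
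$$B(t)=\max_{F\in\F}|L(1/2,F\otimes\chi_t)|^{1/2}.$$
We use the following three results. By Remark \ref{theta}, they apply to the whole of $S$ even when $\ell=1$.

\begin{itemize}
\item[(A)] \emph{Shimura's decomposition} (see \cite[Section 2]{Pu2}). We have $S=\bigoplus_{F\in\F}S_F$, where $T_q$ acts on $S_F$ as $\lambda_F(q)$ for every prime $q\nmid2N$.

\item[(B)] \emph{The Shimura lift} (\cite{Sh,Ni,Ci}; see \cite[Section 3]{Pu1}). For each $t$, put
$$\Lambda_t(r)=\sum_{d\mid r}\frac{\psi_t(d)}{\sqrt d}\,a(tr^2/d^2).$$
Then $\sum_{r\ge1}\Lambda_t(r)r^{\ell-1/2}e(rz)$ belongs to $S_{2\ell}(\Gamma_0(2N))$.

\item[(C)] \emph{Waldspurger's theorem} (\cite[Th\'eor\`eme 1]{Wa}; see \cite[Section 5]{Pu2}). If $g\in S_F$, then $|a_g(t)|^2\ll_g|L(1/2,F\otimes\chi_t)|$.
\end{itemize}

In (C), Waldspurger's hypotheses hold because $F$ has trivial character and level not divisible by $4$. On squarefree integers his local factors are bounded, and they equal $1$ at the primes not dividing $2N$.

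\begin{lemma}\label{squares}
For all $t$, all $r\ge1$ and $\epsilon>0$, we have $a(tr^2)\ll r^\epsilon B(t)$.
\end{lemma}

\begin{proof}
By (A) and (C), $a_g(t)\ll_gB(t)$ for every $g\in S$. Solving \eqref{hecke} for $a_g(nq^2)$ and inducting on $j$, we get $a_g(tj^2)\ll_{g,j}B(t)$ for every $g\in S$ and $j\ge1$. In particular $\Lambda_t(j)\ll_jB(t)$.

The space $S_{2\ell}(\Gamma_0(2N))$ has finite dimension, so the coordinates of a form in a fixed basis are fixed linear combinations of finitely many of its coefficients. The form in (B) therefore has coordinates $\ll B(t)$. Deligne's bound for the basis elements gives $\Lambda_t(r)\ll\tau(r)B(t)$, uniformly in $r$. By M\"obius inversion,
\[
a(tr^2)=\sum_{d\mid r}\frac{\mu(d)\psi_t(d)}{\sqrt d}\Lambda_t(r/d)\ll\tau(r)^2B(t).\qedhere
\]
\end{proof}

\subsection{The fourth moment}

Heath-Brown's inequality \cite[Corollary 2]{HB} states that, for $Q,y\ge1$ and complex numbers $z_n$,
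\begin{equation}\label{largesieve}
\sum_\chi\Big|\sum_{n\le y}z_n\chi(n)\Big|^2\ll(Qy)^\epsilon(Q+y)\sum_{\substack{m,n\le y\\ mn\text{ a square}}}|z_mz_n|,
\end{equation}
where $\chi$ runs over the real primitive characters of conductor at most $Q$.

\begin{proof}[Proof of Proposition \ref{fourth}]
Fix $F\in\F$ and put $P_t(y)=\sum_{n\le y}\lambda_F(n)\chi_t(n)n^{-1/2}$. Let $C$ be the level of $F\otimes\chi_t$ and $w=\pm1$ its root number. Cutting the Mellin integral of this form at $i/\sqrt C$ gives the usual formula
$$L(1/2,F\otimes\chi_t)=\frac{1+w}{\Gamma(\ell)}\int_0^\infty P_t\Big(\frac{u\sqrt C}{2\pi}\Big)u^\ell e^{-u}\frac{du}{u}.$$
Since $u^\ell e^{-u}\ll e^{-u/2}$ and $C\le32Nt^2$, we obtain for $t\le Y$
$$L(1/2,F\otimes\chi_t)\ll\int_1^\infty|P_t(y)|\,e^{-y/(2NY)}\frac{dy}{y}.$$
For $z_n=\lambda_F(n)n^{-1/2}$, the last sum in \eqref{largesieve} is at most $\sum_{h\le y}\tau(h^2)^3/h\ll y^\epsilon$. Hence $\sum_{t\le Y}|P_t(y)|^2\ll(Yy)^\epsilon(Y+y)$ for every $\epsilon>0$. Minkowski's inequality and a sum over $F$ now give $\sum_{t\le Y}B(t)^4\ll Y^{1+\epsilon}$ for every $\epsilon>0$. By Lemma \ref{squares},
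\[
\sum_{n\le x}a(n)^4\ll x^\epsilon\sum_{r\le\sqrt x}\ \sum_{t\le x/r^2}B(t)^4\ll x^{1+2\epsilon}.\qedhere
\]
\end{proof}

\subsection{Multiplication by the square of a prime}

\begin{lemma}\label{primes}
There is a constant $c>0$ with the following property. If $R$ is large enough in terms of $f$, then for every $n\ge1$ at least $cR/\log R-\omega(n)$ primes $r\in(\sqrt R,R]$ satisfy
$$|a(nr^2)|\ge c|a(n)|.$$
\end{lemma}

\begin{proof}
We may assume $a(n)\ne0$. By (A), $f=f_1+\dots+f_J$ with $f_i\in S_{F_i}$ and the $F_i$ distinct. Put
$$u(r)=\sum_i\lambda_{F_i}(r)a_{f_i}(n),\qquad A=\Big(\sum_i|a_{f_i}(n)|^2\Big)^{1/2}\ge\frac{|a(n)|}{\sqrt J}.$$
By \eqref{pnt}, the mean of $|u(r)|^2$ over the primes in $(\sqrt R,R]$ is $(1+o(1))A^2$, uniformly in $n$. Also $|u(r)|^2\le4JA^2$ for every prime $r$. So $|u(r)|\ge A/2$ for a proportion at least $3/(16J)-o(1)$ of these primes. They do not divide $2N$ when $R$ is large. For those not dividing $n$, formula \eqref{hecke} gives
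$$|a(nr^2)|\ge|u(r)|-\frac{|a(n)|}{\sqrt r}\ge\Big(\frac1{2\sqrt J}-R^{-1/4}\Big)|a(n)|.$$
Thus $c=1/(6J)$ is admissible.
\end{proof}

\section{Fourier coefficients in arithmetic progressions}\label{progressions}

\subsection{Cancellation in most classes}

The next lemma is classical; see \cite[Chapter 5]{Iw}.

\begin{lemma}\label{variance}
For $x\ge2$ and every prime $p$,
$$\sum_{b\,[p]}\Big|\sum_{\substack{n\le x\\ n\equiv b\,[p]}}a(n)\Big|^2\ll x\log^2x.$$
\end{lemma}

\begin{proof}
Since $f$ is a cusp form, $(\operatorname{Im}z)^{\kappa+1/2}|f(z)|$ is bounded. So for $y\ge1$ and real $\theta$,
$$\sum_{n\le y}a(n)n^\kappa e(n\theta)=\int_{-1/2}^{1/2}f\Big(\theta+u+\frac iy\Big)\sum_{n\le y}e(-nu)e^{2\pi n/y}\,du\ll y^{\kappa+1/2}\log2y,$$
the geometric sum being $\ll\min(y,1/|u|)$. Partial summation gives $\sum_{n\le x}a(n)e(n\theta)\ll\sqrt x\log x$. By Parseval's identity, the quantity to be bounded is the mean square of this sum over $\theta=1/p,2/p,\dots,p/p$.
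\end{proof}

\subsection{A majorant for the primes}

Burgess's bound (see \cite[Theorem 12.6]{IK}) states that, for an integer $k\ge2$, a nonprincipal character $\chi$ modulo a prime $p$ and $U>0$,
\begin{equation}\label{burgess}
\sum_{m\le U}\chi(m)\ll_kU^{1-1/k}p^{(k+1)/(4k^2)}\log p.
\end{equation}
For $D\ge2$, Selberg's weights (see \cite[Chapter 6]{IK}) are real numbers $(\xi_d)_{d\le D}$ such that
\begin{equation}\label{selberg}
\xi_1=1,\qquad|\xi_d|\le1,\qquad\sum_{d,d'\le D}\frac{\xi_d\xi_{d'}}{\operatorname{lcm}(d,d')}\le\frac1{\log D}.
\end{equation}

\begin{lemma}\label{majorant}
Let $\eta=1/k$ with $k\ge2$ an integer, let $x$ be large enough and let $p\le x^{2/3}$ be prime. Put
$$R=p^{1/4}x^\eta,\qquad D=x^{\eta^2/4},\qquad\nu(r)=\Big(\sum_{d\mid r,\ d\le D}\xi_d\Big)^2.$$
Then $\nu(r)=1$ for every prime $r>\sqrt R$, and for every nonprincipal $\chi$ modulo $p$,
$$\sum_{r\le R}\nu(r)\ll\frac R{\log x},\qquad\sum_{r\le R}\nu(r)\chi(r)\ll\frac RD.$$
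Both sums run over all positive integers $r\le R$.
\end{lemma}

\begin{proof}
We have $D^2\le\sqrt R$, which gives the first claim. On expanding the square, \eqref{selberg} bounds the first sum by $R/\log D+D^2$. The second becomes a combination, with coefficients of modulus at most $1$, of at most $D^2$ sums \eqref{burgess} with $U\le R$. Each of these is $\ll Rx^{-\eta^2}p^{\eta^2/4}\log p\ll R/D^3$.
\end{proof}

\subsection{Proof of Theorem \ref{mass}}

Fix an integer $k\ge2$ with $\eta=1/k<\min(\epsilon,\delta)/2$. Take $R$, $D$ and $\nu$ from Lemma \ref{majorant} and put $X=x/R^2$. The hypothesis on $p$ implies $D\le p\le X$.

\smallskip
\emph{Large coefficients.} By \eqref{second}, the terms with $a(n)^2\ge c_f/2$ contribute $\gg X$ to $\sum_{n\le X}a(n)^2$. By the Cauchy--Schwarz inequality and Proposition \ref{fourth}, their number is $\gg X^{1-\eta^2/8}\ge X/\sqrt D$. At most $X/p\le X/D$ of these $n$ are divisible by $p$. Thus, for large $x$, the set
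$$\N=\{n\le X : p\nmid n,\ a(n)^2\ge c_f/2\}$$
has at least $X/D$ elements.

Let $\G$ be the set of pairs $(n,r)$ such that $n\in\N$, $r\ne p$ is a prime in $(\sqrt R,R]$, and $|a(nr^2)|\ge c|a(n)|$. Every such pair has $nr^2\le x$ and $|a(nr^2)|\gg1$. By Lemma \ref{primes},
$$|\G|\gg M,\qquad\text{where }M=\frac{|\N|R}{\log x}.$$

\smallskip
\emph{Their classes.} Let $\rho(b)$ count the pairs in $\G$ with $nr^2\equiv b\ [p]$. Then $\rho(0)=0$, and $\rho(b)$ is at most the sum of $\nu(r)$ over all $n\in\N$ and all integers $1\le r\le R$ with $nr^2\equiv b\ [p]$. By orthogonality of characters,
$$\sum_{b\,[p]}\rho(b)^2\le\frac1{p-1}\sum_{\chi\,[p]}\Big|\sum_{n\in\N}\chi(n)\Big|^2\Big|\sum_{r\le R}\nu(r)\chi^2(r)\Big|^2.$$
We apply Lemma \ref{majorant}. The two characters whose square is principal contribute $\ll M^2/p$. The others contribute
$$\ll\frac{R^2}{D^2}\,\big|\{(n,n')\in\N^2 : n\equiv n'\ [p]\}\big|\le\frac{R^2}{D^2}\,|\N|\,\frac{2X}p\le\frac{2R^2|\N|^2}{Dp}\ll\frac{M^2}p.$$
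Hence $\sum_b\rho(b)^2\ll|\G|^2/p$. The classes with $\rho(b)\ge|\G|/(2p)$ account for at least half of $\sum_b\rho(b)=|\G|$. By the Cauchy--Schwarz inequality, there are $\gg p$ of them.

Let $b$ be such a class. An integer $m\le x$ has at most $\omega(m)\ll\log x$ representations as $nr^2$ with $r$ prime, so
$$\sum_{\substack{m\le x\\ m\equiv b\,[p]}}|a(m)|\gg\frac{\rho(b)}{\log x}\gg\frac{XR}{pD\log^2x}=\frac{x^{1-\eta-\eta^2/4}}{p^{5/4}\log^2x}.$$
Since $\eta+\eta^2/4<\delta$, the theorem follows.\qed

\section{Proof of Theorem \ref{main}}\label{conclusion}

\subsection{Counting coefficients of each sign}

Put $\delta=\epsilon/5$ and $H=x^{1-\delta}p^{-5/4}$, and note that $p\le x^{4\alpha-\epsilon}\le x^{2/3-\epsilon}$. In this subsection, sums over $n$ are restricted to $n\le x$ with $n\equiv b\ [p]$. There are $\gg p$ classes $b$ for which
\begin{equation}\label{good}
\sum_n|a(n)|\ge H,\qquad\Big|\sum_na(n)\Big|\le x^\delta\sqrt{\frac xp},\qquad\sum_na(n)^4\le\frac{x^{1+\delta}}p.
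\end{equation}
Indeed, Theorem \ref{mass} gives the first inequality for $\gg p$ classes. By Lemma \ref{variance} and Proposition \ref{fourth}, the other two fail for only $o(p)$ classes.

Fix a class satisfying \eqref{good}. We have
$$x^\delta\sqrt{\frac xp}=Hx^{2\delta-1/2}p^{3/4}\le Hx^{2\delta-3\epsilon/4}=o(H)$$
and
$$\sum_nn^{-\alpha}\le1+\sum_{1\le j\le x/p}(jp)^{-\alpha}\ll\frac{x^{1-\alpha}}p\le Hx^{\delta-\epsilon/4}=o(H).$$
Therefore, for either sign and large $x$,
$$\sum_{n:\ \pm a(n)>n^{-\alpha}}|a(n)|\ge\sum_n\frac{|a(n)|\pm a(n)}2-\sum_nn^{-\alpha}\ge\frac H3.$$
H\"older's inequality and the last bound in \eqref{good} give
$$(H/3)^4\le\T^\pm_{b,p}(x;\alpha)^3\,\frac{x^{1+\delta}}p.$$
So $\T^\pm_{b,p}(x;\alpha)\gg x^{1-\epsilon/3}p^{-4/3}$ for both signs, which proves Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{darreye}}

In both cases $p\ge x^{1/2}$ for large $x$.

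In case (1) we have $p\le x^{4/7}\le x^{2/3-1/20}$. Also $\T^\pm_{b,p}(x;\alpha)\ge\T^\pm_{b,p}(x;1/6)$, because $\alpha>1/6$. It remains to apply Theorem \ref{main} with $(1/6,1/20)$ in place of $(\alpha,\epsilon)$.

In case (2), apply Theorem \ref{main} with the given $\alpha$ and with $\epsilon'=\min(\epsilon/2,1/20)$. For large $x$ it yields at least $p^{3/4}$ classes in which both counts are at least $x^{1-\epsilon'}p^{-4/3}$. This is at least $xp^{-7/4}$, since $p^{5/12}\ge x^{5/24}\ge x^{\epsilon'}$.\qed

\begin{rmk}
The statement of \cite[Theorem 1]{Da2} does not specify the proportion in (1). The proof there gives any value below $1/48$, a number we do not try to recover. Our proportion depends on $f$ only through the density of primes in Lemma \ref{primes}, and is at least an absolute constant times $J^{-2}$.

Although it is not needed above, the dependence on $J$ can be removed. The $F_i$ have squarefree level, so none is a nontrivial twist of itself or of another. By \cite{GJ} and \cite[Theorems M and 4.1.2]{Ra}, the representations $\operatorname{Sym}^2F_i$ and $F_i\boxtimes F_j$ ($i<j$) are then cuspidal and pairwise distinct; for the products, compare exterior squares. Expand $u(r)^2$ in terms of $1$ and their coefficients, and apply \cite{LY}. The mean of $|u(r)|^4$ is then at most $(3+o(1))A^4$. By the Cauchy--Schwarz inequality, $|u(r)|\ge A/2$ for a proportion at least $3/16-o(1)$ of the primes.
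\end{rmk}

\end{document}
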